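\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\gC}{\mathbb{C}}
\newcommand{\gR}{\mathbb{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\der}{\mathrm{Der}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\hd}{\hat{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\demo}{\noindent{\sl Proof: }}
\newcommand{\findem}{~\hfill$\square$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
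\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\begin{center}
{\large\bf THE LENGTH OF $SU(n)$-CONNECTIONS IN\\ \medskip
NONCOMMUTATIVE DIFFERENTIAL GEOMETRY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An $SU(n)$-connection is known to be a $1$-form $\alpha$ in the derivation based calculus of an algebra of endomorphisms. We show that the algebras carrying such a form are exactly the Azumaya algebras. We then study the least number of terms in an expression $\alpha=\sum a_i^*\hd a_i$ with $\sum a_i^*a_i=1$. On a closed manifold of dimension $m<n^2/5$, this number equals, for every connection, the number of generators of the algebra over its center. The optimal bound is then $n^2+2\lfloor m/4\rfloor$. In all dimensions, $n^2+\lceil m/2\rceil+\lceil 2m/n\rceil$ terms suffice. The exact formula is shown to fail when $m$ is large compared with $n^4$.
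\end{abstract}

Let $\fA$ be the algebra of endomorphisms of an $SU(n)$-vector bundle $E$ over a manifold $M$ of dimension $m$. Dubois-Violette and Masson \cite{DVM} identified the $SU(n)$-connections on $E$ with the traceless antihermitian elements $\alpha\in\Omega^1_\der(\fA)$ which send $ad_\gamma$ to $-\gamma$ for traceless $\gamma$. Every connection is thus a finite sum of terms $a\,\hd b$. This geometry was developed in \cite{MAS} and related to general transitive Lie algebroids in \cite{LM}. Here we ask for which associative algebras the theorem holds, and how many terms are needed.

The first question has a complete answer, which rests on a theorem of Braun \cite{BRA}. Most of the paper is about the second. We prove that $\alpha=\sum_{i=1}^Na_i^*\hd a_i$ with $\sum a_i^*a_i=1$, and that when $n^2>5m$ the only obstruction to a given $N$ is topological. If $L(m,n)$ is the least $N$ which works for all connections on all bundles over closed $m$-manifolds, we obtain
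\[
L(m,n)=n^2+2\lfloor m/4\rfloor\qquad\text{if } n^2>5m,
\]
and, for all $m\ge1$ and $n\geq2$, with an absolute constant $C$,
\[
\Big(\frac12+\frac1{2n^2}\Big)m-C\sqrt m\ \le\ L(m,n)\ \le\ n^2+\Big\lceil\frac m2\Big\rceil+\Big\lceil\frac{2m}n\Big\rceil .
\]

The closest earlier results concern universal connections. Narasimhan and Ramanan \cite{NR} induce any unitary connection of rank $r$ from an embedding in a trivial bundle of rank $(m+1)(2m+1)r^3$. Schlafly \cite{SCH} studied the local problem, where a count of jets shows that rank $r(m+1)/2$ is necessary. Gromov \cite{GRO} and D'Ambra \cite{DAM} lowered the sufficient rank by Nash's method. To our knowledge, bounds of order $rm/2$ have been obtained only under triviality assumptions. Applied to $\End(E)$, such theorems do give expressions $\sum a_i^*\hd a_i$, but the resulting bounds are at best of order $mn^2$. Our method also gives an asymptotically optimal form of the Narasimhan--Ramanan theorem for arbitrary hermitian bundles.

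Section~\ref{azu} treats arbitrary algebras. In Section~\ref{len} we define the length of a connection form and state the main theorem. Section~\ref{sol} solves the underlying differential equation. The upper bounds are deduced in Section~\ref{upp}, and the lower bound in large dimension is proved in Section~\ref{low}.

\section{Connection forms on an arbitrary algebra}\label{azu}

Let $\fA$ be a unital associative complex algebra with center $\cZ$. We write $\underline\Omega^1_\der(\fA)$ for the space of $\cZ$-linear maps $\der(\fA)\to\fA$, and set $\hd b(\cX)=\cX b$. The finite sums $\sum a_i\hd b_i$ form a sub-bimodule $\Omega^1_\der(\fA)$. The restriction of $\cX\in\der(\fA)$ to $\cZ$ is denoted by $X=\rho(\cX)$. Call a $1$-form $\alpha$ {\sl normalized} if $\alpha(ad_\gamma)+\gamma\in\cZ$ for all $\gamma\in\fA$. This condition does not presuppose a trace.

The algebra $\fA$ is {\sl Azumaya} if there is an element $\sum p_j\otimes q_j\in\fA\otimes_\cZ\fA$ with
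\begin{equation}\label{sep}
\sum p_jq_j=1,\qquad \sum xp_j\otimes q_j=\sum p_j\otimes q_jx\quad(x\in\fA).
\end{equation}
In that case \cite{KO}, $\fA$ is a finite projective $\cZ$-module, every $\cZ$-linear map $\fA\to\fA$ has the form $x\mapsto\sum c_ixc_i'$, and, the characteristic being zero, $\fA=\cZ\oplus[\fA,\fA]$. Let $\tau$ be the projection on $\cZ$, and call its kernel the traceless elements. Braun's theorem \cite[Theorem 4.1]{BRA} (see also \cite{DIC}) states that a ring is Azumaya over its center if and only if some map $x\mapsto\sum c_ixc_i'$ has central values and sends $1$ to $1$.

\begin{theo}\label{thazu}
The space $\Omega^1_\der(\fA)$ contains a normalized form if and only if $\fA$ is Azumaya. In that case
\[
0\to\Int(\fA)\to\der(\fA)\stackrel{\rho}{\to}\der(\cZ)\to0
\]
is a split exact sequence of $\cZ$-modules. The relation $\cX=\nabla_X-ad_{\alpha(\cX)}$ is an affine isomorphism between its splittings $\nabla$ and the traceless normalized forms $\alpha\in\underline\Omega^1_\der(\fA)$. All these forms belong to $\Omega^1_\der(\fA)$ if $\Omega^1_\der(\cZ)=\underline\Omega^1_\der(\cZ)$.
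\end{theo}

\demo If $\alpha=\sum a_i\hd b_i$ is normalized, the map
\[
\gamma\mapsto\gamma+\alpha(ad_\gamma)=\sum a_i\gamma b_i+\Big(1-\sum a_ib_i\Big)\gamma
\]
satisfies Braun's condition. Conversely, given (\ref{sep}), the element $\sum p_j\gamma q_j$ is central, so $\alpha_0=\sum p_j\hd q_j$ is normalized.

Suppose that $\fA$ is Azumaya. If $\rho(\cX)=0$, applying $x\otimes x'\mapsto x\,\cX x'$ to (\ref{sep}) gives $\cX=-ad_{\alpha_0(\cX)}$. To lift derivations of $\cZ$, which is classical \cite{BK}, choose a dual basis $x=\sum\lambda_i(x)e_i$ and put
\[
D_Xx=\sum X(\lambda_i(x))e_i,\qquad c(x,y)=D_X(xy)-(D_Xx)y-xD_Xy .
\]
Then $c$ is a $\cZ$-bilinear Hochschild cocycle. By (\ref{sep}), the map $h(y)=\sum p_jc(q_j,y)$ satisfies $c(x,y)=xh(y)-h(xy)+h(x)y$. So $D_X+h$ is a derivation extending $X$, and it is $\cZ$-linear in $X$. The affine isomorphism follows, since $ad$ identifies $\ker\tau$ with $\Int(\fA)$.

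As $\tau$ is a sum of two-sided multiplications, the traceless normalized form $\alpha_0-\tau\circ\alpha_0$ lies in $\Omega^1_\der(\fA)$. Any other one differs from it by $\beta\circ\rho$ for some $\cZ$-linear $\beta:\der(\cZ)\to\fA$. Now $\beta=\sum e_i\,(\lambda_i\circ\beta)$ with $\lambda_i\circ\beta\in\underline\Omega^1_\der(\cZ)$, which gives the last assertion.\findem

The Azumaya algebras over $C^\infty(M)$ are the algebras of sections of bundles of matrix algebras. So, among all algebras with center $C^\infty(M)$, with no finiteness or continuity assumption, the theorem of \cite{DVM} holds exactly for these. The bundle need not be of the form $\End(E)$.

\section{The length of a connection form}\label{len}

From now on $M$ is closed and connected, of dimension $m\geq1$. Unless otherwise stated, $E$ is an $SU(n)$-vector bundle with $n\ge2$, and $\fA=\Gamma(\End(E))$. Thus $\tau=\frac1n\tr$. A {\sl connection form} is the $1$-form of an $SU(n)$-connection, that is, a traceless antihermitian normalized form. Through $\rho$, the forms which vanish on $\Int(\fA)$ are the $\End(E)$-valued $1$-forms on $M$.

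\subsection{The main theorem}

For $a,b\in\fA^N$ write $a^*b=\sum a_i^*b_i$. The {\sl length} $\ell(\alpha)$ is the least $N$ for which
\[
\alpha=a^*\hd a,\qquad a^*a=1,\qquad a\in\fA^N .
\]
It is the least rank of a free module from which the noncommutative connection $\hd+\alpha$ on $\fA$ is isometrically induced. Let $\gen(\fA)$ be the least number of generators of $\fA$ as a $C^\infty(M)$-module, or equivalently the least number of sections spanning every fiber of $\End(E)$.

\begin{theo}\label{main}
(i) Every connection form satisfies
\[
\gen(\fA)\le\ell(\alpha)\le n^2+\lceil m/2\rceil+\lceil 2m/n\rceil .
\]
Moreover, any expression $\alpha=\sum a_i\hd b_i$ has at least $\gen(\fA)-1$ terms.

(ii) If $n^2>5m$, then $\ell(\alpha)=\gen(\fA)$ for every connection form.

(iii) There is an absolute constant $C$ such that the trivial bundle over any $M$ has a connection form with $\ell(\alpha)\ge\frac12(1+n^{-2})m-C\sqrt m$.
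\end{theo}

The proof occupies the rest of the paper. Since $\gen(\fA)=n^2$ for the trivial bundle, (iii) shows that the range in (ii) is optimal up to the value of the constant $5$.

\begin{cor}\label{opt}
One has $L(m,n)\geq n^2+2\lfloor m/4\rfloor$, with equality if $n^2>5m$. There is an absolute constant $C'$ such that equality fails whenever $m\ge C'n^4$.
\end{cor}

\demo By Theorem~\ref{main}, it suffices to show that the largest value of $\gen(\fA)$ is $n^2+2\lfloor m/4\rfloor$.

The space $BSU(n)$ has the homotopy type of a complex with only even cells, so $E$ is pulled back from its $2j$-skeleton, $j=\lfloor m/2\rfloor$. An embedding of $\End(E)$ in $\gC^{n^2+l}$ is a section of a bundle of $2l$-connected Stiefel manifolds, and the first obstruction is $\pm c_{l+1}(-\End(E))$. On the skeleton there is no obstruction for $l=j$. If $j$ is odd there is none for $l=j-1$ either. Indeed $\End(E)$ is isomorphic to its conjugate, so $2c_j=0$, and the cohomology of the skeleton is torsion free.

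Conversely, put $q=\lfloor m/4\rfloor$ and $M=\mathbb{H}P^q\times T^{m-4q}$. Take $E=H\oplus\gC^{n-2}$, where $H$ is the tautological bundle and $c(H)=1-u$. Then
\[
c(-\End(E))=(1-4u)^{-1}(1-u)^{-2(n-2)},
\]
and the coefficient of $u^q$ is positive. Any complement of $\End(E)$ therefore has rank at least $2q$.\findem

For instance, let $M$ be an oriented $4$-manifold and $n\ge5$. Since $c_2(\End(E))=2n\,c_2(E)$, every connection has length $n^2$ if $E$ is trivial, and $n^2+2$ otherwise.

\subsection{Reduction to a differential equation}

Identify $\End(E)$ with $E\otimes E^*$, with its Hilbert--Schmidt product. To $a\in\fA^N$ attach the bundle map
\[
A:M\times\gC^N\to E\otimes E^*,\qquad Ac=\sum c_ia_i^* .
\]
The operator $AA^*$ is the Choi matrix \cite{CHO} of the map $\Phi(\gamma)=a^*\gamma a$. In terms of matrix units, $(AA^*)_{pq,sr}=\Phi(e_{qr})_{ps}$. It determines $\Phi$, and $\Phi=\tau$ if and only if $AA^*=1/n$. In this case we call $a$ a {\sl Kraus family}. When $a^*a=1$, the form $a^*\hd a$ is antihermitian and
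\begin{equation}\label{vert}
(a^*\hd a)(ad_\gamma)=\Phi(\gamma)-\gamma .
\end{equation}

So if $a^*\hd a$ is a connection form, $a$ is a Kraus family, $A$ is onto, and $N\ge\gen(\fA)$. If only $\alpha=\sum_{i=1}^Na_i\hd b_i$, then $\tau(\gamma)=\sum a_i\gamma b_i+(1-\sum a_ib_i)\gamma$. In each fiber $\tau$ corresponds to the tensor $\frac1n\sum e_{pq}\otimes e_{qp}$, of rank $n^2$. Hence $1,b_1,\dots,b_N$ span the fiber. This proves the lower bounds in Theorem~\ref{main}(i).

Conversely, let $N\ge\gen(\fA)$, and let $A_0:M\times\gC^N\to E\otimes E^*$ be onto. Any positive definite section $P$ of $\End(E\otimes E^*)$ equals $AA^*$, with
\begin{equation}\label{norm}
A=P^{1/2}(A_0A_0^*)^{-1/2}A_0 .
\end{equation}
In particular Kraus families with $N$ elements exist.

For a map $U:M\to U(N)$, the family $Ua$ defines the same $\Phi$ as $a$, and
\begin{equation}\label{move}
(Ua)^*\hd(Ua)=a^*\hd a+\varphi(U^{-1}dU),\qquad \varphi(T)=a^*Ta=\tr_{E^*}(ATA^*),
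\end{equation}
where $\tr_{E^*}$ is the partial trace. If $a$ is a Kraus family and $\alpha$ a connection form, then $\beta=\alpha-a^*\hd a$ is a $u(E)$-valued $1$-form on $M$ by (\ref{vert}). It remains to solve $\varphi(U^{-1}dU)=\beta$.

\section{The equation $\varphi(U^{-1}dU)=\beta$}\label{sol}

\subsection{A criterion of solvability}

Let $\fg$ be a real vector bundle over $M$, and let $\varphi:M\times u(N)\to\fg$ be a bundle map, extended $\gC$-linearly to $M_N(\gC)$. Let $\fk\subset M\times u(N)$ be a subbundle whose fibers are Lie subalgebras, with $\varphi(\fk)=\fg$. Denote by $\cG$ the group generated by the exponentials of smooth sections of $\fk$.

Suppose given complex subbundles $S_1,\dots,S_K$ of $\fk\otimes\gC$ such that, for $z\in S_y$ and $z'\in S_{y'}$,
\begin{equation}\label{orth}
\varphi(z)=0,\qquad\varphi([z,z'])=0,\qquad \varphi([z,z'^*])=0\ \text{ if } y\ne y'.
\end{equation}
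By conjugation, $\varphi(z^*)=\varphi([z^*,z'^*])=0$. Put $\mu(z)=-i\varphi([z,z^*])\in\fg$. Real functions $\theta_1,\dots,\theta_K$ define a fiberwise quadratic map
\[
q:\bigoplus S_y\to T^*M\otimes\fg,\qquad q(z)=\sum d\theta_y\otimes\mu(z_y).
\]

\begin{prop}\label{crit}
Assume that there are functions $\theta_y$ and a section $z=(z_y)$ such that, in every fiber, $q$ is a submersion at $z$. Then every smooth $\fg$-valued $1$-form $\beta$ equals $\varphi(U^{-1}dU)$ for some $U\in\cG$.
\end{prop}

The proof uses Nash's twists \cite{NAS}, a regularity condition of the type introduced by Gromov \cite{GRO}, and G\"unther's idea \cite{GUN} of avoiding the loss of derivatives with an elliptic operator. The same twist will produce the approximate solution and the regularity needed to correct it. This is what saves dimensions.

\medskip
\demo Write $\cD(U)=\varphi(U^{-1}dU)$ and $\varphi^U(T)=\varphi(U^{-1}TU)$. Then
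\begin{equation}\label{coc}
\cD(U'U)=\cD(U)+\varphi^U(U'^{-1}dU').
\end{equation}
For $U\in\cG$, the data $\varphi^U$ and $US_yU^{-1}$ satisfy the same hypotheses, with the same $\mu$ and $q$.

Fix a Riemannian metric $g$, and a metric and a metric connection $\nabla$ on $\fg$, with curvature $F$. For $0<\eps\le1$ let $|\cdot|_r$ be the H\"older norm $C^{r,1/2}$ for the dilated metric $\eps^{-4}g$, computed on unit balls. The notation $O(\eps^p)$ means a bound $C_r\eps^p$ in each of these norms. A fixed $1$-form, or the derivative of a fixed section, is $O(\eps^2)$. The dilated metrics and $\nabla$ have uniformly bounded geometry. Hence the constants in product estimates and in interior Schauder estimates \cite{DN} do not depend on $\eps$.

\medskip\noindent{\sl Step 1: twists.} For arbitrary functions $\theta_y$ and sections $z_y$, put
\[
e_y=e^{i\theta_y/\eps^2},\qquad f_y=\eps^{-2}d\theta_y,\qquad Q=\sum(e_yz_y-\bar e_yz_y^*).
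\]
All of these are $O(1)$, $Q$ is a section of $\fk$, and
\[
dQ=i\sum f_y(e_yz_y+\bar e_yz_y^*)+O(\eps^2).
\]
By (\ref{orth}), $\varphi(dQ)=O(\eps^2)$ and $\varphi([Q,dQ])=2i\sum f_y\varphi([z_y,z_y^*])+O(\eps^2)$. Since $e^{-\eps Q}de^{\eps Q}=\eps\,dQ-\frac12\eps^2[Q,dQ]+O(\eps^3)$, we get
\begin{equation}\label{twist}
\cD(e^{\eps Q})=\sum d\theta_y\otimes\mu(z_y)+O(\eps^3).
\end{equation}
Measured with the fixed metric $g$, the error is at most $C\eps$.

\medskip\noindent{\sl Step 2: reduction to $\beta=q(z)$.} As $q$ is a submersion somewhere in each fiber, the values of $\mu$ on the $S_y$ span $\fg$. By compactness, any $\fg$-valued $1$-form is a finite sum of terms $c\,d\theta\otimes\mu(\zeta)$, where $c,\theta$ are real functions and $\zeta$ is a section of some $S_y$. We may omit $c$, because $4c=(c+1)^2-(c-1)^2$, $\mu$ is quadratic, and the sign of $\theta$ can be changed. Applying (\ref{twist}) and (\ref{coc}) to one term after another shows that $\cD(\cG)$ is $C^0$-dense.

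Now take $\theta_y$ and $z$ as in the hypothesis, and apply the inverse function theorem to $q$ on the affine subbundle $z+(\ker dq)^\perp$. Every smooth form which is $C^0$-close to $q(z)$ is then $q(z')$, for a smooth section $z'$ at which $q$ is still a submersion. Choose $U_1\in\cG$ such that $\beta-\cD(U_1)$ is that close to $q(z)$. Replacing $\varphi$ by $\varphi^{U_1}$ and $z$ by $z'$, we may assume that $\beta=q(z)$. These data are now fixed, and $\eps$ will be taken small.

\medskip\noindent{\sl Step 3: regularity of the twist.} Let $U=e^{\eps Q}$ and $\psi=\varphi^U$. By (\ref{twist}), $\kappa=\eps^{-2}(\beta-\cD(U))$ is $O(\eps)$. By (\ref{coc}), we have to find a section $Y$ of $\fk$ with
\begin{equation}\label{goal}
\psi(e^{-Y}de^Y)=\eps^2\kappa .
\end{equation}
One has $\psi=\varphi+O(\eps)$ and $(\nabla\psi)(T)=\eps\varphi([T,dQ])+O(\eps^2)$. So the bundle map
\[
\Lambda:\fk\to(T^*M\otimes\fg)\oplus\fg,\qquad \Lambda T=\big(-\eps^{-1}(\nabla\psi)(T),\ \psi(T)\big)
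\]
equals $\Lambda_0+O(\eps)$, where
\[
\Lambda_0T=\Big(-i\sum f_y\,\varphi([T,e_yz_y+\bar e_yz_y^*]),\ \varphi(T)\Big).
\]
For $T=\sum(e_y\zeta_y-\bar e_y\zeta_y^*)$ with $\zeta_y\in S_y$, (\ref{orth}) gives $\Lambda_0T=(\eps^{-2}dq_z(\zeta),0)$. As $\varphi(\fk)=\fg$, it follows that $\Lambda_0$ is onto, whatever the phases $e_y$.

Multiplication by $\eps^2$ identifies the dilated metric on $T^*M$ with the original one. After this identification $\Lambda_0$ depends only on a point of the compact space $M\times U(1)^K$, so it is uniformly onto. For small $\eps$, the map $\Lambda$ therefore has the right inverse $J=\Lambda^*(\Lambda\Lambda^*)^{-1}=O(1)$.

We look for $Y=\eps J(\sigma,\eps h)$, where $\sigma$ is a $\fg$-valued $1$-form and $h$ is a section of $\fg$. Put $v=(\sigma,h)$. Then
\[
\psi(dY)=\nabla(\psi(Y))-(\nabla\psi)(Y)=\eps^2(\nabla h+\sigma).
\]
With $\varpi=e^{-Y}de^Y$, equation (\ref{goal}) becomes
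\begin{equation}\label{fix}
\sigma+\nabla h+\cN(v)=\kappa,\qquad \cN(v)=\eps^{-2}\psi(\varpi-dY).
\end{equation}
The Maurer--Cartan equation gives
\begin{equation}\label{dN}
d^\nabla\cN(v)=\eps^{-2}\big(\nabla\psi\wedge(\varpi-dY)-\psi(\varpi\wedge\varpi)\big),
\end{equation}
which contains no second derivative of $v$.

\medskip\noindent{\sl Step 4: the correction.} Let $\cE$ be the Banach space of $\fg$-valued $1$-forms with norm $|\omega|_1+|d^\nabla\omega|_1$. Let $\cF$ be the Banach space of pairs $v=(\sigma,h)$ with $\nabla^*\sigma=h$, with norm $\|v\|=|\sigma|_2+|h|_2$. Adjoints refer to the dilated metric.

Given $\omega\in\cE$, solve $(1+\nabla^*\nabla)h=\nabla^*\omega$ and put $\sigma=\omega-\nabla h$. The maximum principle applied to $|h|^2$ gives $\sup|h|\le\sup|\nabla^*\omega|$. The Schauder estimates then give $|h|_2\le C|\omega|_1$. Moreover
\[
\nabla^*\sigma=h,\qquad d^\nabla\sigma=d^\nabla\omega-Fh .
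\]
This system for $\sigma$ has injective symbol, so $|\sigma|_2\le C\|\omega\|_\cE$. Thus $v\mapsto\sigma+\nabla h$ has a right inverse $G:\cE\to\cF$, bounded independently of $\eps$.

We have $|Y|_2\le C\eps\|v\|$. Up to the factor $\eps^{-2}$, both $\cN(v)$ and (\ref{dN}) are convergent series in $Y$ and $dY$ which start at order two. So $\cN(0)=0$ and
\[
\|\cN(v)-\cN(v')\|_\cE\le C(\|v\|+\|v'\|)\,\|v-v'\|\qquad\text{for }\|v\|,\|v'\|\le1,
\]
with $C$ independent of $\eps$. Since $\|\kappa\|_\cE\le C\eps$, the map $v\mapsto G(\kappa-\cN(v))$ is, for small $\eps$, a contraction of a ball whose radius is a constant times $\eps$. Its fixed point solves (\ref{fix}).

\medskip\noindent{\sl Step 5: smoothness.} The fixed point is of class $C^{2,1/2}$. It satisfies the smooth first order system consisting of (\ref{fix}) and
\[
d^\nabla\sigma+Fh+d^\nabla\cN(v)=d^\nabla\kappa,\qquad\nabla^*\sigma=h,
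\]
where $d^\nabla\cN$ is given by (\ref{dN}). At a unit covector $\xi$, the symbol of the linearized system differs by at most $C\|v\|$ from
\[
(\sigma,h)\mapsto(\xi\otimes h,\ \xi\wedge\sigma,\ -i_\xi\sigma).
\]
It is therefore injective for small $\eps$. Write it as $\sum B^j\xi_j$ in a chart. Differentiate the system with respect to $x^l$, multiply by the transpose of $B^l$, and sum over $l$. The result is an elliptic second order system for $v$, whose coefficients and right-hand side are smooth functions of $(x,v,\partial v)$. By Schauder regularity, $v\in C^{r,1/2}$ implies $v\in C^{r+1,1/2}$ for $r\geq2$. So $v$ is smooth, and $e^YU\in\cG$ is the required solution.\findem

\subsection{General position}

The next lemma reduces the hypothesis of Proposition~\ref{crit} to linear algebra. Its proof is the argument of Forster's theorem on generators, in the form used in \cite{FR}.

\begin{lem}\label{gp}
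Let $S$ be a vector bundle over $M$. Let $\cR$ be a subset of $(T^*M\oplus S)^{\oplus K_0}$ which, in suitable local trivializations of $T^*M$ and $S$, is given by a fixed nonempty Zariski open subset of the real fiber. Then there are functions $\theta_y$ and sections $s_y$, $1\le y\le K_0+m$, such that at every point some $K_0$ of the pairs $(d\theta_y,s_y)$ form an element of $\cR$.
\end{lem}

\demo Work in one fiber. Call a list of pairs extendable if it is the beginning of an element of $\cR$. Go through $K_0+m$ pairs in order, keeping a pair if the kept list remains extendable, and stop when $K_0$ pairs have been kept. At each stage, the pairs which would be rejected lie in a proper algebraic subset. If the procedure fails, at least $m+1$ pairs were rejected. So the tuples containing no element of $\cR$ form an algebraic set of codimension at least $m+1$. By Thom's transversality theorem, the $1$-jet of a generic $(\theta_y,s_y)$ avoids this set.\findem

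\section{Upper bounds}\label{upp}

\subsection{Twisting in the normal directions}

\begin{prop}\label{nor}
Let $E$ and $W$ be any hermitian bundles over $M$, of ranks $n,w\geq1$. Let $A:M\times\gC^N\to E\otimes W$ be onto, and put $\varphi(T)=\tr_W(ATA^*)$. If
\[
(N-nw)\,w\ge n\lceil m/2\rceil+2m,
\]
then every $u(E)$-valued $1$-form equals $\varphi(U^{-1}dU)$ for some smooth $U:M\to U(N)$.
\end{prop}

\demo Take $\fg=u(E)$ and $\fk=M\times u(N)$. Put $A^+=A^*(AA^*)^{-1}$. Then $\varphi(A^+(\xi\otimes1)A^{+*})=w\,\xi$, so $\varphi$ is onto.

Put $t=\lceil m/2\rceil$, $K_0=(n+1)t$, $K=K_0+m$ and $\nu=\ker A$. The complex bundle $\Hom(\nu,W)$ has rank at least $K+\lfloor m/2\rfloor$. It therefore has $K$ orthonormal sections $\lambda_y$, which we extend by zero on $\nu^\perp$. For $x\in E$ define $z_y(x)\in M_N(\gC)$ by
\[
z_y(x)c=A^+(x\otimes\lambda_yc),
\]
and let $S_y=z_y(E)$. These matrices take values in $\nu^\perp$ and vanish on $\nu^\perp=\mathrm{im}\,A^*$. For $z=z_y(x)$ and $z'=z_{y'}(x')$ we thus have
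\[
\varphi(z)=0,\qquad zz'=0,\qquad\varphi(z'^*z)=0,\qquad\varphi(zz'^*)=\delta_{yy'}\,xx'^* .
\]
Hence (\ref{orth}) holds and $\mu(z_y(x))=-ixx^*$.

By duality, $q$ is a submersion at $(z_y(x_y))$ if and only if no nonzero linear map $\xi$, from $T^*M$ to the hermitian endomorphisms of $E$, satisfies
\begin{equation}\label{dual}
\xi(d\theta_y)\,x_y=0\quad\text{for all }y .
\end{equation}
This is a Zariski open condition on the pairs $(d\theta_y,x_y)$, and it persists when pairs are added. By Lemma~\ref{gp}, it is enough to realize it with $K_0$ pairs in one fiber.

Take $K_0$ covectors in general position, and divide them into $n+1$ groups of $t$, spanning subspaces $F_0,\dots,F_n$. Since $2t\geq m$, we have $F_j+F_l=T^*_xM$ for $j\ne l$. Let $b_1,\dots,b_n$ be an orthonormal basis of the fiber of $E$, and put $b_0=b_1+\dots+b_n$. Pair the covectors of the group $j$ with $b_j$, and let $\xi$ satisfy (\ref{dual}). For $j\neq l$, the entry $\xi_{lj}=\bar\xi_{jl}$ vanishes on $F_j$ and on $F_l$, so $\xi$ is diagonal. Then $\xi_{jj}$ vanishes on $F_j$ and on $F_0$, so $\xi=0$. Proposition~\ref{crit} applies.\findem

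We apply this to noncommutative connections on the right module $\fA$, that is, to arbitrary antihermitian forms $\omega\in\Omega^1_\der(\fA)$. Put $B(\gamma)=\gamma+\omega(ad_\gamma)$, so that $B(1)=1$. On traceless elements, $B$ is the Higgs field of \cite{DVM}.

\begin{cor}\label{higgs}
If $\omega=a^*\hd a$ with $a^*a=1$, then the Choi matrix of $B$ is positive semidefinite. If the Choi matrix of $B$ is everywhere positive definite, then $\omega$ has such an expression with $N=n^2+\lceil m/2\rceil+\lceil2m/n\rceil$ terms.
\end{cor}

\demo The first statement follows from (\ref{vert}). For the second, note that $N\geq n^2+\lfloor m/2\rfloor\ge\gen(\fA)$. By (\ref{norm}) there is $a\in\fA^N$ with $\Phi=B$ and $A$ onto. Then $a^*a=1$, and $\omega-a^*\hd a$ is a $u(E)$-valued $1$-form on $M$. Apply (\ref{move}) and Proposition~\ref{nor} with $W=E^*$.\findem

For a connection form, $B=\tau$ has Choi matrix $1/n$. This completes the proof of Theorem~\ref{main}(i). The case where $W$ is the trivial line gives the announced form of the theorem of Narasimhan and Ramanan.

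\begin{cor}
Every unitary connection on a hermitian bundle of rank $n$ over a closed $m$-manifold is induced by an isometric embedding in the trivial bundle of rank $N=n\lceil m/2\rceil+n+2m$.
\end{cor}

\demo Choose $A:M\times\gC^N\to E$ with $AA^*=1$. The embedding $UA^*$ induces the connection $A\circ d\circ A^*+\varphi(U^{-1}dU)$. By Proposition~\ref{nor}, the second term is arbitrary.\findem

The ratio of this rank to the necessary rank $n(m+1)/2$ tends to $1$ as $m$ and $n$ tend to infinity.

\subsection{Twisting in the tangential directions}

We now prove Theorem~\ref{main}(ii). Assume $n^2>5m$, let $N=\gen(\fA)$, and let $a\in\fA^N$ be a Kraus family.

We first arrange that $\tr(a^*\hd a)=0$. Suppose $N>n^2$. Apply Proposition~\ref{nor} to the same map $A$, with the trivial line in place of $E$ and with $W=E\otimes E^*$. Its hypothesis holds because $n^2\ge\lceil m/2\rceil+2m$. It shows that $\tr\,\varphi(U^{-1}dU)$ can be any imaginary $1$-form, and (\ref{move}) gives the claim.

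Suppose instead $N=n^2$. Then the $\sqrt n\,a_i$ form an orthonormal frame of $\End(E)$. Conjugations act on $M_n(\gC)$ with determinant one, so the determinant of this frame is a globally defined function $\delta:M\to U(1)$. Since $ad_\gamma$ has trace zero, $n\,\tr(a^*\hd a)=\delta^{-1}d\delta$. It suffices to replace $a_1$ by $\delta^{-1}a_1$.

Now $\beta=\alpha-a^*\hd a$ takes values in $\fg=su(E)$. The map $u=\sqrt nA^*$ is an isometric embedding of $E\otimes E^*$ in $\gC^N$, and
\[
\varphi(uTu^*)=\tfrac1n\tr_{E^*}T .
\]
Take $\fk=u\,su(E\otimes E^*)\,u^*$, and let $\varphi_0$ be the traceless part of $\varphi$. Then $\varphi_0(\fk)=\fg$.

Let $p=uu^*$. Any $U\in\cG$ satisfies $\det U=1$ and $U-1=p(U-1)p$. Therefore $\tr(U^{-1}dU)=0$ and $(1-p)U^{-1}dU(1-p)=0$. It follows that
\[
\tr\,\varphi(U^{-1}dU)=\tfrac1n\tr(pU^{-1}dU)=0 .
\]
So it is enough to solve $\varphi_0(U^{-1}dU)=\beta$ with $U\in\cG$.

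The real bundle of traceless hermitian endomorphisms of $E^*$ has rank $n^2-1\ge5m$. It thus has $4m$ orthonormal sections $h_j$. For $1\le y\le 2m$ put
\[
s_y=\sqrt{n/2}\,(h_{2y-1}+ih_{2y}),\qquad S_y=u(\End(E)\otimes s_y)u^* .
\]
We have $\tr\,s_y=0$, $\tr(s_ys_{y'})=0$ and $\tr(s_ys_{y'}^*)=n\delta_{yy'}$. Hence (\ref{orth}) holds for $\varphi_0$, and $\mu(u(b\otimes s_y)u^*)=-i[b,b^*]$.

By duality, $q$ is a submersion at $(u(b_y\otimes s_y)u^*)$ if and only if no nonzero linear map $\xi$, from $T^*M$ to the traceless hermitian endomorphisms of $E$, satisfies
\[
[\xi(d\theta_y),b_y]=0\quad\text{for all }y .
\]
A hermitian matrix commuting with a nilpotent Jordan block of size $n$ is scalar. So this condition is realized in one fiber by $K_0=m$ pairs, namely a basis of covectors, each paired with such a block. Lemma~\ref{gp} realizes it on all of $M$ with $2m$ pairs. Proposition~\ref{crit} and (\ref{move}) now give $\alpha=(Ua)^*\hd(Ua)$, so that $\ell(\alpha)=N$.\findem

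\section{A lower bound in large dimension}\label{low}

We prove Theorem~\ref{main}(iii). A count of jets as in \cite{SCH,GRO} gives only a bound of the form $m/2+O(n^2)$. We improve it by counting at a point where the curvature vanishes.

On the trivial bundle, connection forms are given by $\alpha(X+ad_\gamma)=\beta(X)-\gamma$ for traceless $\gamma$, where $\beta$ is an $su(n)$-valued $1$-form. Suppose that all of them have length at most $N$, and put
\[
D=2Nn^2,\qquad e=n^2-1 .
\]
The Kraus families in $M_n(\gC)^N\simeq\gR^D$ form a real algebraic submanifold $\Sigma$ of codimension $n^4$, given by $AA^*=1/n$. Fix a chart and an integer $r\ge2$. Let $P=\binom{m+r-1}{r}$ be the dimension of the space of homogeneous polynomials of degree $r$. The $su(n)$-valued $1$-forms $\beta$ with such coefficients form a space of dimension $meP$. By assumption each of them equals $a^*da$ for some germ $a:(\gR^m,0)\to\Sigma$.

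Put $V=T_{a(0)}\Sigma$, $\eta=da(0):\gR^m\to V$ and $p=\mathrm{rank}\,\eta$. Let
\[
\Theta(v,v')=v^*v'-v'^*v\in u(n).
\]
Since $da^*\wedge da=d\beta$ vanishes at $0$, the image of $\eta$ is isotropic for $\Theta$. Define
\[
I=\{\Theta(v,\eta(\cdot)):v\in V\}\subset\Hom(\gR^m,u(n)),
\]
and let $I_0$ be its subspace of traceless elements. By isotropy, $\dim I\le D-n^4-p$. The form $i\,\tr\,\Theta$ is symplectic on $\gR^D$, so its restriction to $V$ has a kernel of dimension at most $n^4$. The traces of the elements of $I$ therefore form a space of dimension at least $p-n^4$, whence $\dim I_0\le D-2p$. Also $\dim I_0\le pe$, because the elements of $I$ vanish on $\ker\eta$. Eliminating $p$ gives
\begin{equation}\label{I0}
\dim I_0\le\frac{De}{e+2}.
\end{equation}

Consider two such germs $a,a'$ with the same $(r-1)$-jet, giving forms $\beta,\beta'$. The difference $v$ of their Taylor terms of degree $r$ takes values in $V$. Let $v_+$ be the difference of their terms of degree $r+1$. Comparing the terms of degree $r$ in $a^*da$, we find
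\[
\beta-\beta'=a(0)^*dv_++\eta(x)^*dv+v^*\eta=\Theta(v,\eta)+d\chi,
\]
where $\chi=a(0)^*v_++\eta(x)^*v$ is homogeneous of degree $r+1$. It takes values in $u(n)$, since $d\chi$ does. The possible $\chi$ lie in a space of dimension $n^2P(m+r)/(r+1)$. As $\beta-\beta'$ is traceless, the forms $\beta$ arising from one $(r-1)$-jet lie in an affine space of dimension at most
\[
P\dim I_0+n^2P\,\frac{m+r}{r+1}.
\]

The $(r-1)$-jets depend on at most $D\binom{m+r-1}{r-1}=DPr/m$ parameters. The argument uses only the algebraic equations satisfied by the $(r+1)$-jet of $a$. So the relation between $\beta$ and the $(r-1)$-jet may be taken semialgebraic, and the two dimension bounds can be added. Using (\ref{I0}) and dividing by $P$, we obtain
\[
me\le\frac{De}{e+2}+n^2\,\frac{m+r}{r+1}+\frac{Dr}m .
\]
Since $n^2/e\le4/3$, this implies
\[
m\le2N\Big(\frac{n^2}{n^2+1}+\frac{4r}{3m}\Big)+\frac43\cdot\frac{m+r}{r+1}.
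\]
The choice $r=\lceil\sqrt m\rceil+1$ gives $N\ge\frac12(1+n^{-2})m-C\sqrt m$, with $C$ absolute.\findem

\section{Conclusions}

A connection form exists in $\Omega^1_\der(\fA)$ precisely when $\fA$ is Azumaya. For the endomorphisms of an $SU(n)$-vector bundle over a closed manifold, its length is a topological invariant of the bundle as long as $n^2>5m$. The same connections then need no more terms than the algebra needs generators.

The resulting formula $L(m,n)=n^2+2\lfloor m/4\rfloor$ does not extend to all dimensions: for $m\ge C'n^4$ a local obstruction exceeds every topological one. We have not determined $L(m,n)$ exactly when $n^2\le5m$. For fixed $n$, our bounds place the limit points of $L(m,n)/m$ between $\frac12+\frac1{2n^2}$ and $\frac12+\frac2n$. Our upper bounds also use the compactness of $M$, and they are not proved here for bundles of matrix algebras which are not endomorphism bundles.

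\end{document}
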